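# The complete leading-order rate of $0^+\to2^+$ $0\nu\beta\beta$ decay induced by the Majorana neutrino mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Majorana neutrino mass is thought to induce $0^+\to2^+$ $0\nu\beta\beta$ decay only through nucleon recoil. We show that it also does so without recoil, at the same order, and derive the complete leading-order rate in the closure approximation. The new terms come from the Coulomb field, from the energy dependence of the electron waves, and from two further electron channels. These channels give a lower bound on the rate that is independent of recoil, and a $P_3$ term in the angular correlation. The contact operator of the ground-state decay enters at leading order. In a solvable shell model with the parameters of $^{76}$Ge and $^{100}$Mo, the rate is 2 to 8 times the recoil-only value when the contact operator is omitted, and 1.1 to 6.7 times that value for a representative contact strength.

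---

Neutrinoless double beta ($0\nu\beta\beta$) decay through light Majorana neutrino exchange can be driven by the neutrino mass or by right-handed currents [1,2]. The $0^+\to2^+$ transition was long attributed to the latter alone. Tomoda [2,3] found a contribution of the mass through the recoil terms of the nuclear current and evaluated it for $^{76}$Ge and $^{100}$Mo. He concluded that recoil gives the lowest order and that the mass drops out without it. Later studies have improved the right-handed amplitudes, while treating the mass term as a recoil effect or as absent [4–6].

The purpose of this Letter is to show that recoil gives only one part of the lowest order, and to supply the rest. We use the partial-wave expansion of Ref. [1]. Coulomb enhancement of higher electron waves is familiar from forbidden $\beta$ decay [7] and from $0^+\to0^+$ decay [1,8], and it is elementary that such waves can carry two units of angular momentum. To our knowledge, their contribution to the $0^+\to2^+$ mass amplitude has not been derived. We set the right-handed couplings to zero and use the same nucleon currents and closure approximation as Ref. [3].

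Let $\mathbf x=\mathbf r_n$ and $\mathbf y=\mathbf r_m$ be the positions of the decaying nucleons relative to the nuclear centre, with $\mathbf r=\mathbf x-\mathbf y$ and $\bar{\mathbf r}=(\mathbf x+\mathbf y)/2$. We write $\{\mathbf a,\mathbf b\}=[\mathbf a\otimes\mathbf b]^{(2)}$ for the symmetric traceless product, $\chi=g_V/g_A$, and

$$
\langle\!\langle O\rangle\!\rangle=\langle2^+\|\tfrac12\sum_{n,m}\tau_n^+\tau_m^+H(r)\,O\|0^+\rangle ,
$$

where $H(r)\simeq1/r$ is the neutrino potential. Reduced matrix elements follow Edmonds' convention. The matrix element of Ref. [3] is

$$
M_{\rm m}=-\tfrac i2m_e\langle\!\langle\{\mathbf r,\mathbf T'\}\rangle\!\rangle ,\tag{1}
$$

$$
\mathbf T'=\boldsymbol\sigma_nC_m-\boldsymbol\sigma_mC_n+i\chi(\mathbf D_n\times\boldsymbol\sigma_m-\mathbf D_m\times\boldsymbol\sigma_n)+\chi^2(\mathbf D_n-\mathbf D_m).
$$

Here $C_n=(\mathbf p_n+\mathbf p_n')\cdot\boldsymbol\sigma_n/2M$ and $\mathbf D_n=[\mathbf p_n+\mathbf p_n'-i\mu_\beta\boldsymbol\sigma_n\times(\mathbf p_n-\mathbf p_n')]/2M$ are the recoil terms. The nucleon mass is $M$, the initial and final nucleon momenta are $\mathbf p_n$ and $\mathbf p_n'$, and $\mu_\beta=4.7$.

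The complete rate involves four further operators, none of which contains recoil:

$$
\begin{aligned}
O_1&=\{\mathbf y,\,S\mathbf x+i\,\mathbf x\times\mathbf T\},&
O_2&=\{\mathbf y,\,S\mathbf y-i\,\mathbf y\times\mathbf T\},\\
O_3&=\{\mathbf y,\,S\mathbf x-2i\,\mathbf x\times\mathbf T\},&
O_4&=\{\mathbf y,\,S\mathbf y+\tfrac{2i}3\,\mathbf y\times\mathbf T\},
\end{aligned}\tag{2}
$$

$$
S=\chi^2-\boldsymbol\sigma_n\cdot\boldsymbol\sigma_m,\qquad
\mathbf T=-\chi(\boldsymbol\sigma_n-\boldsymbol\sigma_m)-i\boldsymbol\sigma_n\times\boldsymbol\sigma_m .
$$

We put $N_k=\langle\!\langle O_k\rangle\!\rangle$.

An electron partial wave is labelled by $l=j-\frac12$ and $s=\pm1$, with Dirac quantum number $\kappa=-s(l+1)$. Let $\gamma_{ls}(\epsilon)$ be its amplitude at the origin, normalized so that $\gamma_{ls}=p^l\sqrt{(\epsilon+sm_e)/2\epsilon}$ for a free electron. Define $w_{ls}=|\gamma_{ls}|^2$ and $w_l=w_{l+}+w_{l-}$. In the usual approximation $w_l=p^{2l}F_l$, with the Fermi functions $F_l$ of Ref. [1].

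We count $pR$, $m_eR$, $\alpha Z$ and the nucleon velocity as first-order quantities, where $R$ is the nuclear radius and $Z$ the daughter charge. The $\gamma_{ls}$ are kept exact. The amplitude then starts at second order, and our result for the spectrum is

$$
\boxed{\begin{aligned}
\frac{dW}{d\epsilon_1}=\Omega\Big\{&\Big[\frac13\sum_{s,s'}w_{0s}(\epsilon_1)w_{1s'}(\epsilon_2)|X_{ss'}|^2+\frac1{50}w_0(\epsilon_1)w_2(\epsilon_2)|N_4|^2+(\epsilon_1\leftrightarrow\epsilon_2)\Big]\\
&+\frac1{27}w_1(\epsilon_1)w_1(\epsilon_2)|N_3|^2\Big\}
\end{aligned}}\tag{3}
$$

with $\Omega=(G_F\cos\theta_C\,g_A)^4|\langle m_\nu\rangle|^2p_1p_2\epsilon_1\epsilon_2/8\pi^5$ and

$$
X_{ss'}=\frac{M_{\rm m}}{m_e}+X_C-\frac{\epsilon_1-sm_e}3N_1+\frac{\epsilon_2-s'm_e}5N_2 .\tag{4}
$$

For a spherical Coulomb potential $V$,

$$
X_C=\langle\!\langle\beta_1(y)O_2-\beta_0(x)O_1\rangle\!\rangle,\qquad
\beta_l(r)=-r^{-2l-3}\int_0^rV(r')\,r'^{2l+2}dr' .\tag{5}
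$$

Inside a uniform sphere, $\beta_0=(\alpha Z/2R)(1-r^2/5R^2)$ and $\beta_1=(\alpha Z/2R)(3/5-r^2/7R^2)$. Equation (14) below extends $X_C$ to a deformed nucleus. The result of Ref. [3] corresponds to keeping only the first term of Eq. (4) and dropping $N_3$ and $N_4$.

To derive Eq. (3), let $\phi$ be the left-handed two-component electron wave, that is, the upper minus the lower Dirac component. Each weak vertex has the form $\phi^\dagger(J^0+\boldsymbol\sigma\cdot\mathbf J)\nu$, with $J_n^0=g_V-g_AC_n$ and $\mathbf J_n=-g_A\boldsymbol\sigma_n+g_V\mathbf D_n$. The mass term contracts the two neutrino fields into a multiple of $i\sigma_2H(r)$. Moving $i\sigma_2$ through the second vertex gives

$$
(J_n^0+\boldsymbol\sigma\cdot\mathbf J_n)(J_m^0-\boldsymbol\sigma\cdot\mathbf J_m)=g_A^2\,[S+S'+\boldsymbol\sigma\cdot(\mathbf T+\mathbf T')]\equiv g_A^2\,\Gamma
$$

to first order in recoil. The terms $S'$ and $\mathbf T'$ are odd under parity, while $S$ and $\mathbf T$ are even. This separation into scalar and vector parts is standard; see Refs. [1,9]. With $\tilde\phi=i\sigma_2\phi^*$, the amplitude and rate are

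$$
\mathcal A=\langle F|\tfrac12\sum_{n,m}\tau_n^+\tau_m^+H\,\phi_1^\dagger(\mathbf x)\,\Gamma\,\tilde\phi_2(\mathbf y)|I\rangle,\qquad
\frac{d^2W}{d\epsilon_1\,d\cos\theta}=\frac\Omega4\sum|\mathcal A|^2 .\tag{6}
$$

Under $n\leftrightarrow m$ the scalar part of $\Gamma$ is even and the vector part is odd, so $\mathcal A$ is already antisymmetric in the electrons. For the ground state, Eq. (6) gives the standard spectrum $\Omega\,w_0(\epsilon_1)w_0(\epsilon_2)|M_0|^2$, where $M_0=\langle0^+_F|\frac12\sum\tau_n^+\tau_m^+HS|0^+_I\rangle$.

The Dirac equation reads $(\epsilon-V)\phi=i\boldsymbol\sigma\cdot\nabla\phi+m_e\phi_R$. Its partial waves are

$$
\phi=(a-ib\,\boldsymbol\sigma\cdot\mathbf r)U_l,\qquad \phi_R=s(a+ib\,\boldsymbol\sigma\cdot\mathbf r)U_l ,
$$

where $U_l$ is a homogeneous spinor polynomial of degree $l$ with $\boldsymbol\sigma\cdot\nabla U_l=0$. For helicity $h$ and unit spinor $u_h$, $U_l$ is the $j=l+\frac12$ part of $(i\hat{\mathbf p}\cdot\mathbf r)^lu_h/l!$, multiplied by $\gamma_{l+}$ for $s=+1$ and by $-2h\gamma_{l-}$ for $s=-1$. Since $\boldsymbol\sigma\cdot\nabla(\boldsymbol\sigma\cdot\mathbf r\,U_l)=(2l+3)U_l$, the radial equations are

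$$
a'=-(\epsilon-V+sm_e)\,rb,\qquad rb'+(2l+3)b=(\epsilon-V-sm_e)\,a ,
$$

with $a(0)=1$. To first order,

$$
a=1,\qquad b_l=\frac{\epsilon-sm_e}{2l+3}+\beta_l(r).\tag{7}
$$

We write $U_0=\psi$, $U_1=r_i\psi_i$ and $U_2=r_ir_j\psi_{ij}$, so that $\sigma_i\psi_i=\sigma_i\psi_{ij}=0$. The tilded spinors obey the same constraints. Below, daggered spinors belong to electron 1 and tilded ones to electron 2.

The channel $(l_1,l_2)$ starts at order $(pR)^{l_1+l_2}$, with an operator of parity $(-1)^{l_1+l_2}$. Every additional factor of $b$ or of recoil raises the order by one and reverses the parity. The channel $(0,0)$ cannot carry $J=2$. The channel $(0,1)$ needs one additional factor, which may be either recoil or $b$. The channels $(0,2)$ and $(1,1)$ need none. Together with their mirror images these exhaust the second order, and the next terms are of fourth order.

In the channel $(0,1)$ the lepton chain is

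$$
\psi^\dagger(1+ib_0\boldsymbol\sigma\cdot\mathbf x)\,\Gamma\,(1-ib_1\boldsymbol\sigma\cdot\mathbf y)\,y_i\tilde\psi_i .
$$

The bilinear $\psi^\dagger\tilde\psi_i$ has rank one. Only the coefficient of $\boldsymbol\sigma$ between the spinors can therefore contribute, and its parity-odd part is

$$
\mathbf t=\mathbf T'+ib_0(S\mathbf x+i\,\mathbf x\times\mathbf T)-ib_1(S\mathbf y-i\,\mathbf y\times\mathbf T).
$$

The rank-two part of $\psi^\dagger\sigma_k\tilde\psi_i$ thus multiplies $\{\mathbf y,\mathbf t\}$, where

$$
i\{\mathbf y,\mathbf t\}=i\{\mathbf y,\mathbf T'\}-b_0O_1+b_1O_2 .\tag{8}
$$

Because $\mathbf T'$ is odd under $n\leftrightarrow m$, we may replace $\mathbf y$ by $-\mathbf r/2$ in the first term. Its matrix element is then exactly $M_{\rm m}/m_e$ of Eq. (1). This rederives the operator of Ref. [3] and fixes its phase relative to the new terms. Inserting Eq. (7) gives Eqs. (4) and (5).

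In the channel $(0,2)$, put $D_{ij}=\psi^\dagger\tilde\psi_{ij}$. Spins $\frac12$ and $\frac52$ couple to $J=2$ only once, so the rank-two part of $\psi^\dagger\sigma_k\tilde\psi_{ij}$ must be $c_0(\varepsilon_{kin}D_{nj}+\varepsilon_{kjn}D_{ni})$. The constraint $\sigma_k\sigma_i\tilde\psi_{ij}=0$ gives $\varepsilon_{kil}\psi^\dagger\sigma_l\tilde\psi_{ij}=iD_{kj}$, whence $-3c_0=i$. The rank-two part of the chain is therefore

$$
\psi^\dagger(S+\boldsymbol\sigma\cdot\mathbf T)\,y_iy_j\tilde\psi_{ij}\ \to\ D\cdot O_4 .\tag{9}
$$

In the channel $(1,1)$, let $G_{ij}$ be the rank-two part of $\psi_i^\dagger\tilde\psi_j$. That of $\psi_i^\dagger\sigma_k\tilde\psi_j$ has the form $c_1\varepsilon_{ikn}G_{nj}+c_2\varepsilon_{kjn}G_{ni}$. The constraints on the two spinors give $c_1-2c_2=i$ and $c_2-2c_1=i$, so $c_1=c_2=-i$. The chain becomes

$$
G\cdot\big(S\{\mathbf y,\mathbf x\}-i\{\mathbf y,\mathbf x\times\mathbf T\}+i\{\mathbf x,\mathbf y\times\mathbf T\}\big)\ \to\ G\cdot O_3 ,\tag{10}
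$$

where the last step uses $n\leftrightarrow m$.

Different pairs $(\kappa_1,\kappa_2)$ do not interfere once the angles are integrated and the helicities summed. The rate thus has the form (3), with three geometrical constants $c_{01}/5$, $c_{02}/5$ and $c_{11}/5$ in place of $\frac13$, $\frac1{50}$ and $\frac1{27}$. These constants depend neither on $V$ nor on the nucleus. We may therefore find them from free electrons with $\mathbf T=\mathbf T'=0$, for which $N_3=N_1$ and $N_4=N_2$.

Expanding $e^{-i\mathbf p_1\cdot\mathbf x-i\mathbf p_2\cdot\mathbf y}$ to second order in Eq. (6), with $c=\cos\theta$ and $v=p/\epsilon$, we obtain

$$
\begin{aligned}
\frac{d^2W}{d\epsilon_1dc}=\frac\Omega{10}(1-v_1v_2c)\Big[&p_1^2p_2^2\Big(\frac12+\frac{c^2}6\Big)|N_1|^2+\frac23p_1p_2(p_1^2+p_2^2)\,c\,{\rm Re}\,N_1N_2^*\\
&+\Big(\frac{p_1^4+p_2^4}6+\frac{p_1^2p_2^2}2\Big(c^2-\frac13\Big)\Big)|N_2|^2\Big].
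\end{aligned}\tag{11}
$$

This already exhibits a mass term with neither recoil nor Coulomb field. For free electrons, averaging over $s$ with weight $w_{ls}/w_l$ turns $\epsilon-sm_e$ into $pv$ and its square into $p^2$. We integrate Eq. (11) over $c$ and compare the coefficients of ${\rm Re}\,N_1N_2^*$, $|N_1|^2$ and $|N_2|^2$:

$$
\tfrac2{15}c_{01}=\tfrac29,\qquad \tfrac29c_{01}+c_{11}=\tfrac59,\qquad \tfrac1{25}c_{01}+c_{02}=\tfrac16 .
$$

Hence $c_{01}=\frac53$, $c_{11}=\frac5{27}$ and $c_{02}=\frac1{10}$, which establishes Eq. (3).

As a check, these constants divide the $|N_1|^2$ term in the ratio $2:1$ and the $|N_2|^2$ term in the ratio $2:3$. These are the $jj$-coupling probabilities of the $(p^2)\,{}^1D_2$ and $(sd)\,{}^1D_2$ states. With the same weights, the $S$–$\mathbf T$ cross terms cancel between $O_1$ and $O_3$, and between $O_2$ and $O_4$, as they must.

All terms of Eq. (3) are nonnegative, so

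$$
\frac{dW}{d\epsilon_1}\ge\Omega\Big[\frac{w_0(\epsilon_1)w_2(\epsilon_2)+w_2(\epsilon_1)w_0(\epsilon_2)}{50}|N_4|^2+\frac{w_1(\epsilon_1)w_1(\epsilon_2)}{27}|N_3|^2\Big]\tag{12}
$$

for any values of $M_{\rm m}$ and $X_C$.

The new operators also act on nucleon pairs that recoil cannot reach. Each term of $\{\mathbf r,\mathbf T'\}$ either has rank two in the relative and spin variables or is odd in the relative coordinate. It therefore vanishes between two ${}^1S_0$ pairs. In contrast, every $O_k$ contains $S\{\bar{\mathbf r},\bar{\mathbf r}\}$, which acts on the relative motion exactly as the ground-state operator does.

Cirigliano et al. [10] showed that the ${}^1S_0$ matrix element of the neutrino potential needs a contact term at leading order in chiral effective field theory. That term has the same lepton bilinear as $S$, so it is included by adding a multiple of $\delta^3(\mathbf r)$ to $HS$. It thus enters the $0^+\to2^+$ decay at leading order with no new coupling. It shifts the four $N_k$ equally, contributes to $X_C$, and leaves $M_{\rm m}$ unchanged.

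So far the Coulomb field has been spherical. Its quadrupole part is also proportional to $\alpha Z$ and contributes at the same order. We treat the spectator protons at $\mathbf r_p$ as static, which is appropriate for excitation energies small compared with $1/R$. Let $\mathbf d_x=\mathbf x-\mathbf r_p$ and $\mathbf d_y=\mathbf y-\mathbf r_p$. The correction due to one proton obeys $i\boldsymbol\sigma\cdot\nabla\delta\phi=\alpha U_l/d_x$, and direct differentiation verifies the solutions

$$
\delta\phi=-\frac{i\alpha}2\,\boldsymbol\sigma\cdot\hat{\mathbf d}_x\,U_0,\qquad
\delta\phi=-\frac{i\alpha}4\,\boldsymbol\sigma\cdot\hat{\mathbf d}_x\,[U_1(\mathbf x)+U_1(\mathbf r_p)] .\tag{13}
$$

Their monopole parts reproduce $\beta_0$ and $\beta_1$. Their quadrupole and higher parts vanish at large distance, which fixes them uniquely. The dipole part carries no factor $Z$ and, like other radiative corrections without this factor, is beyond our accuracy.

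We use Eq. (13) in Eq. (8) and apply $n\leftrightarrow m$ to the terms proportional to $\mathbf r_p$. The result is

$$
X_C=\alpha\sum_p\Big\langle\!\!\Big\langle\Big\{\mathbf d_y,\ \tfrac14(S\hat{\mathbf d}_y-i\,\hat{\mathbf d}_y\times\mathbf T)-\tfrac12(S\hat{\mathbf d}_x+i\,\hat{\mathbf d}_x\times\mathbf T)\Big\}\Big\rangle\!\!\Big\rangle .\tag{14}
$$

This three-body operator is translation invariant. For $\mathbf x=\mathbf y$ it reduces to $-(\alpha/4)S\sum_p\{\mathbf d,\mathbf d\}/d$. Averaging this over a uniform sphere returns $-(\beta_0-\beta_1)S\{\mathbf x,\mathbf x\}$, in agreement with Eq. (5).

The size of the deformation term can be estimated from data. We take a short-ranged pair at radius $x<r_p$ and average over its direction. This turns $\{\mathbf d,\mathbf d\}/d$ into $g\,\{\mathbf r_p,\mathbf r_p\}/r_p$, where $g=1-2x^2/3r_p^2+x^4/5r_p^4$ lies between $8/15$ and 1. If the proton quadrupole density is concentrated at the surface, and the operator product is saturated by the daughter ground state, then

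$$
|X_C^{\rm def}|\simeq\frac3{16\pi}\sqrt{\frac{8\pi}{15}}\;g\,\alpha Z\beta_{\rm d}R\,|M_0| ,\tag{15}
$$

where $\beta_{\rm d}$ is the deformation defined by the daughter's $B(E2)$. We take $\beta_{\rm d}=0.31$ for $^{76}$Se and $0.215$ for $^{100}$Ru [11], with a typical ground-state matrix element $2R|M_0|=4$. Then $m_e|X_C^{\rm def}|$ is $0.031g$ and $0.028g$ in units of $10^{-3}\,{\rm fm}^{-1}$. In the same units, Ref. [3] gives $|M_{\rm m}|=0.0624$ and $0.0427$. Equation (15) is only an estimate, but it indicates that this term cannot be neglected.

To compare the remaining terms with recoil in one set of wave functions, we use a solvable model. Two nucleons, or two holes, occupy the oscillator shell $N$ outside a spherical core. They form a spin singlet in the SU(3) representation $(2N,0)$ [12], with $L=0$ initially and $L=2$ finally. Only spin-scalar operators then contribute; these also dominate $M_{\rm m}$ in Ref. [3]. We take $H=1/r$ and replace $V$ by its volume average $-K=-6\alpha Z/5R$.

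With $I_k$ the reduced matrix elements of the operators in Table 1, Eqs. (1), (2) and (5) become

$$
\begin{gathered}
\frac{M_{\rm m}}{m_e}=\frac{\mu_\beta\chi I_1\mp(1+\chi^2)I_2}M,\qquad X_C=K\Big(\frac{N_2}5-\frac{N_1}3\Big),\\
N_1=N_3=(3+\chi^2)\Big(I_4-\frac{I_3}4\Big),\qquad N_2=N_4=(3+\chi^2)\Big(I_4+\frac{I_3}4\Big).
\end{gathered}\tag{16}
$$

The upper sign is for particles and the lower for holes. The hole matrix elements are the transposed ones, and only operator 2 is antisymmetric.

The $I_k$ follow from a generating function. In oscillator units, $\mathbf r=\mathbf a+\mathbf a^\dagger$ and $\bar{\mathbf r}=(\mathbf A+\mathbf A^\dagger)/2$. The states are obtained by projecting $[(\mathbf A^\dagger\cdot\mathbf e)^2-(\mathbf a^\dagger\cdot\mathbf e)^2]^N|0\rangle$ on $L$ with respect to the unit vector $\mathbf e$. Take the ket $\exp(\xi\,\mathbf a^\dagger\cdot\mathbf e+\zeta\,\mathbf A^\dagger\cdot\mathbf e)|0\rangle$ and the corresponding bra with primed variables. Put $t=\mathbf e\cdot\mathbf e'$, $\mathbf z=\xi\mathbf e+\xi'\mathbf e'$ and $\bar{\mathbf z}=\zeta\mathbf e+\zeta'\mathbf e'$. Writing $1/r$ and $1/r^3$ as integrals of Gaussians, we find that the matrix element of operator $k$ is

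$$
\sqrt{2/\pi}\int_0^1du\;f_k\,\exp\big[t(\xi\xi'+\zeta\zeta')-u^2\mathbf z^2/2\big],\tag{17}
$$

with $f_k$ given in Table 1.

Projection on $L=0$ replaces $\{\mathbf e,\mathbf e\}$, $\{\mathbf e,\mathbf e'\}$ and $\{\mathbf e',\mathbf e'\}$ by $P_2(t)$, $t$ and 1 times a common tensor, and averages over $-1\le t\le1$. We then apply $(\partial_\zeta^2-\partial_\xi^2)^N(\partial_{\zeta'}^2-\partial_{\xi'}^2)^N$ at the origin. This leaves integrals of polynomials in $u$ and $t$, whose values we call $\sqrt{2/\pi}\,W_k$. The norms of the projected states follow from the averages of $t^{2N}$ and $t^{2N}P_2(t)$, and give

$$
\frac{I_k}{I_0}=\sqrt{\frac{2N+3}{3N}}\;q_k,\qquad q_k=\frac{W_k}{W_0}\qquad(k=1,\dots,4).
$$

For $\delta^3(\mathbf r)$ the integrand of Eq. (17) is simply evaluated at $u=1$. A contact term that raises $M_0$ by a fraction $f$ therefore replaces $q_4$ by $q_4+fq_\delta$. We use $f=0$ and $f=0.5$; shell-model and QRPA estimates range from 0.15 to 0.8 [13].

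We take $g_V=1$, $g_A=1.27$, $R=1.2A^{1/3}$ fm and the oscillator energy $41A^{-1/3}$ MeV. For $^{76}$Ge we use $N=3$ and $Q=1.480$ MeV, and for $^{100}$Mo we use $N=4$ and $Q=2.494$ MeV. All $F_l$ are given the same Primakoff–Rosen form, proportional to $\epsilon/p$ [14]. The energy integrals of Eq. (3) are then polynomial.

Let $n_k=m_eN_k/M_{\rm m}$ in MeV$^{-1}$ for $k=1,2$, and let $n_0=1+m_eX_C/M_{\rm m}$. The ratio of the full rate to the recoil-only rate is

$$
\begin{aligned}
\rho_{\rm Ge}&=n_0^2+n_0(0.528n_2-0.474n_1)+0.139n_1^2+0.209n_2^2-0.106n_1n_2,\\
\rho_{\rm Mo}&=n_0^2+n_0(0.812n_2-0.755n_1)+0.305n_1^2+0.466n_2^2-0.265n_1n_2 .
\end{aligned}\tag{18}
$$

The bound (12) accounts for $0.046n_1^2+0.126n_2^2$ and $0.102n_1^2+0.279n_2^2$ of these. Table 2 lists the results. For $f=0$ the rate rises by a factor between 2.1 and 7.9. In five of the eight cases, the rate with recoil switched off exceeds the rate from recoil alone.

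The model does not make recoil unusually small. For $^{76}$Ge with $f=0$ and $Q(0^+)=2.039$ MeV, its recoil-only branching ratio relative to the ground state is $4.4\times10^{-9}$ for particles and $2.5\times10^{-8}$ for holes. The limits quoted in Ref. [3] imply $2.5\times10^{-8}$.

The model is nevertheless schematic. It omits the $\mathbf T$ terms and the deformation term. Moreover, $X_C\propto I_3-I_4$ involves a near cancellation, so $n_0$ is sensitive to the details. Table 2 shows that the new terms are as important as recoil, but it is not a prediction for the real nuclei. We have not evaluated the $N_k$ with realistic many-body wave functions.

The angular correlation changes in form as well. We write the distribution (6) as $\sum_ka^{(k)}(\epsilon_1)P_k(\cos\theta)$; in Ref. [3] the sum ends at $k=2$. Waves $j$ and $j'$ of one electron can contribute only to $k\le j+j'$. A $P_3$ term therefore arises from just two sources, the square of $(1,1)$ and the interference of $(0,2)$ with $(2,0)$.

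For fixed helicities, each source is a product of electron amplitudes and a real recoupling coefficient. The coefficient can be read from the $c^3$ term of Eq. (11), whose spin factor for fixed helicities is proportional to $1-4h_1h_2c$. Summing over helicities gives

$$
a^{(3)}=-\frac\Omega{150}\Big[\tilde w_{11}(\epsilon_1)\tilde w_{11}(\epsilon_2)|N_3|^2+3\,{\rm Re}\big(\tilde w_{02}(\epsilon_1)\tilde w_{02}^*(\epsilon_2)\big)|N_4|^2\Big],\tag{19}
$$

where $\tilde w_{ll'}=\gamma_{l+}\gamma_{l'-}^*+\gamma_{l-}\gamma_{l'+}^*$, which equals $vp^{l+l'}$ for free electrons. At $\epsilon_1=\epsilon_2$ we have $a^{(3)}\le0$ for every nucleus. In the $^{100}$Mo model with $f=0$ and free-electron phases, $a^{(3)}/a^{(0)}$ at this point is $-0.35$ for particles and $-0.16$ for holes.

Two conclusions of Ref. [3] must therefore be revised. The spectrum and angular correlation of the mass mode are not independent of nuclear structure, since they depend on the ratios of the $N_k$ to $M_{\rm m}$. In addition, a limit on $|\langle m_\nu\rangle|$ obtained from $M_{\rm m}$ alone must be divided by $\sqrt\rho$, which ranges from 1.0 to 2.8 in Table 2. The branching ratio remains very small, so a $0^+\to2^+$ signal at a rate comparable to the ground-state decay would still point to another mechanism.

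In summary, the Majorana mass induces $0^+\to2^+$ $0\nu\beta\beta$ decay without nucleon recoil. Within the closure and impulse approximations, Eqs. (2)–(4) and (14) give the full leading-order rate, with the previously known recoil matrix element as one of its terms. The new terms imply the lower bound (12) and the $P_3$ correlation (19), and they bring in the contact operator of the ground-state decay. In a solvable model they are comparable to the recoil contribution or larger.

**Table 1.** Operators of the oscillator model, the factors $f_k$ in Eq. (17), and the ratios $q_k$. The normalization integrals are $W_0=11/9$, $44109/175$ and $11783.76$ for $N=1$, 3 and 4. The last row is normalized to the corresponding integral for $\delta^3(\mathbf r)$. The $N=1$ column is included because it is easily checked with explicit $p$-shell wave functions.

| $k$ | Operator | $f_k$ | $N=1$ | $N=3$ | $N=4$ |
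|---|---|---|---|---|---|
| 0 | $1/r$ | $1$ | 1 | 1 | 1 |
| 1 | $\{\mathbf r,\mathbf r\}/r^3$ | $u^2(1-u^2)\{\mathbf z,\mathbf z\}$ | 4/55 | 0.1773 | 0.2097 |
| 2 | $\frac12(\{\hat{\mathbf r},\nabla\}+\{\nabla,\hat{\mathbf r}\})$ | $\frac12(1-u^2)\{\xi\mathbf e-\xi'\mathbf e',\mathbf z\}$ | 6/55 | 0.1642 | 0.1790 |
| 3 | $\{\mathbf r,\mathbf r\}/r$ | $(1-u^2)^2\{\mathbf z,\mathbf z\}$ | 48/55 | 2.4493 | 3.1716 |
| 4 | $\{\bar{\mathbf r},\bar{\mathbf r}\}/r$ | $\frac14\{\bar{\mathbf z},\bar{\mathbf z}\}$ | 15/22 | 2.0988 | 2.8456 |
| $\delta$ | $\{\bar{\mathbf r},\bar{\mathbf r}\}\delta^3(\mathbf r)$ | $f_4$ at $u=1$ | 7/10 | 1.7922 | 2.2844 |

**Table 2.** Results of the oscillator model. The last three columns are rates in units of the recoil-only rate. The column "No recoil" is obtained from Eq. (18) with $n_0$ replaced by $n_0-1$.

| Parameters | Pair | $f$ | $n_0$ | $n_1$ | $n_2$ | Full, $\rho$ | No recoil | Bound (12) |
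|---|---|---|---|---|---|---|---|---|
| $^{76}$Ge | particles | 0 | 1.52 | 1.43 | 2.60 | 4.7 | 1.9 | 0.94 |
| | particles | 0.5 | 0.19 | 2.29 | 3.46 | 2.6 | 2.4 | 1.7 |
| | holes | 0 | 1.22 | 0.60 | 1.10 | 2.1 | 0.35 | 0.17 |
| | holes | 0.5 | 0.66 | 0.97 | 1.46 | 1.1 | 0.44 | 0.31 |
| $^{100}$Mo | particles | 0 | 1.50 | 1.73 | 3.07 | 7.9 | 4.7 | 2.9 |
| | particles | 0.5 | −0.25 | 2.69 | 4.03 | 6.7 | 6.9 | 5.3 |
| | holes | 0 | 1.23 | 0.79 | 1.40 | 3.0 | 0.98 | 0.61 |
| | holes | 0.5 | 0.43 | 1.23 | 1.84 | 1.9 | 1.4 | 1.1 |
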